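\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Corners of Free Orthogonal Quantum Groups]{Corners of Free Orthogonal Quantum Groups and Free Araki-Woods Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a corner of the fundamental representation of $O_F^+$ generates a free Araki-Woods C$^\ast$-algebra as soon as the quantum dimensions of its sides are at most a fixed fraction of $\Tr(F^*F)$. For every $F$ and every corner, we also determine up to universal constants the operator norm Wasserstein distance from the rescaled entries to a free family of generalized circular and semicircular elements.
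\end{abstract}
\maketitle

\section{Introduction}

A small corner of a Haar distributed matrix in $O_N$, multiplied by $\sqrt N$, is hard to tell apart from a matrix of independent standard Gaussians. Convergence of moments is the weakest expression of this fact. Stronger ones compare the two matrices in a metric and ask how large the corner may be. For an $a\times b$ corner, the total variation distance tends to zero when $ab=o(N)$, and does not when $ab$ is proportional to $N$ (see Jiang \cite{Ji} and Jiang-Ma \cite{JiMa}).

In free probability the place of $O_N$ is taken by the free orthogonal quantum group $O_N^+$, and more generally by the quantum groups $O_F^+$ of Van Daele and Wang \cite{VaWa}. Banica and Collins \cite{BaCo} proved that the rescaled generators of $O_N^+$ converge in moments to a free semicircular family. Banica, Collins and Zinn-Justin \cite{BaCoZJ} found the exact law of one generator. Brannan \cite{Br} then proved that norms of polynomials converge too, using Vergnioux's property of rapid decay \cite{Ve}. For general $F$ the Haar state is not a trace. Brannan and Kirkpatrick \cite{BrKi} showed that each joint moment of the variables $\sqrt{N_F}u_{ij}$, where $N_F=\Tr(F^*F)$, is within $O(N_F^{-1})$ of the same moment of a free family $y_{ij}$ of generalized circular and semicircular elements. The implied constant depends on the moment. Rapid decay fails for non-amenable $O_F^+$ that are not of Kac type \cite{BrVeYo}, although weaker inequalities survive \cite{BrVeYo,Yo}.

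Our first main result is that freeness is exact at finite $N_F$, after a small change of variables. Consider a corner whose rows and columns have quantum dimensions $a$ and $b$; for $O_N^+$ this is just an $a\times b$ corner. Theorem \ref{thm:iso} provides a universal $\varepsilon_0>0$ such that, if $a,b\le\varepsilon_0N_F$, the reduced C$^\ast$-algebra of the corner is generated by an exact copy of the family $y_{ij}$. This copy differs from $\sqrt{N_F}u_{ij}$ by a relative error $O(\sqrt{ab}/N_F)$ in operator norm. In particular the corner generates a free Araki-Woods von Neumann algebra, which for $O_N^+$ is $L(\F_{ab})$. The range is optimal up to the value of $\varepsilon_0$, because $L^\infty(O_N^+)$ itself is not a free group factor \cite{BrVe}. We do not determine the best $\varepsilon_0$.

Our second main result settles the approximation problem with no restriction on $F$ or on the corner. Theorem \ref{thm:distance} states that the operator norm Wasserstein distance between the rescaled corner and the free family satisfies
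\[
\frac1{30}\,\frac{\sqrt{ab}}{N_F}\ \le\ \dist\ \le\ C\,\frac{\sqrt{ab}}{N_F}
\]
for a universal constant $C$. Thus the threshold for this distance is $ab=o(N_F^2)$. It follows that the limit theorems of \cite{BrKi} hold for operator norms, with arbitrary operator coefficients and with the optimal rate $N_F^{-1}$ (Corollary \ref{cor:strong}). For $O_N^+$ this is a quantitative form of the theorem of \cite{Br}.

The idea of proving an isomorphism by a non-commutative analytic change of variables is due to Guionnet and Shlyakhtenko \cite{GuSh}, and Nelson \cite{Ne} extended it to non-tracial states. Their theorems start from a potential, which we do not have for the Haar state, and require it to be small in a norm that grows with the number of variables. We start from free cumulants. We show that the Weingarten coefficients of the cumulants decay at a rate given by a count of cycles, and that the same count defines a submultiplicative norm on pairs of Temperley-Lieb diagrams. This norm is what lets us reach corners of size proportional to $N_F$. The change of variables is obtained by integrating a vector field, as in \cite{DaGuSh}, with $1/N_F$ in the role of time. Long thin corners need a separate argument, which corrects a free family until it satisfies the column relations of $O_F^+$.

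The paper is organized as follows. Section \ref{section:prelim} fixes notation and recalls the facts we use. Section \ref{section:cumulants} estimates the free cumulants, and Section \ref{section:transport} builds the change of variables as a formal power series. Section \ref{section:freeness} proves the isomorphism theorem and comments on $U_F^+$. Section \ref{section:distance} computes the Wasserstein distance.

\section{Preliminaries}\label{section:prelim}

We refer to \cite{NiSp} for non-crossing partitions and free cumulants. We write $[n]=\{1,\dots,n\}$, and $NC_2(n)$ for the non-crossing pairings of $[n]$. The join $\pi\vee\sigma$ is taken among all partitions, and $|\pi\vee\sigma|$ is its number of blocks. The letter $C$ denotes a universal constant, which may change from one occurrence to the next.

\subsection{The quantum groups $O_F^+$ and their corners}

Let $N\ge2$, and let $F\in \mathrm{GL}_N(\C)$ satisfy $F\bar F=c1$ with $c=\pm1$. The C$^\ast$-algebra $C(O_F^+)$ is universal for the entries of a unitary matrix $U=[u_{ij}]$ with $U=F\bar UF^{-1}$. We work in its image $C_r(O_F^+)$ under the GNS representation of the Haar state $h$. The state $h$ is faithful on $C_r(O_F^+)$ and on its weak closure $L^\infty(O_F^+)$.

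After a unitary change of coordinates, $F$ is in the canonical form of \cite{BiDeVa,BrKi}, and we always assume this. There are then an involution $i\mapsto\bar i$ of $[N]$ and real numbers $f_i$ with $Fe_i=f_ie_{\bar i}$ and $f_if_{\bar i}=c$. Put
\[
Q_i=f_i^2,\qquad N_F=\sum_iQ_i,\qquad t_{ik}=f_i\delta_{k\bar i},\qquad t=\sum_{i,k}t_{ik}e_i\otimes e_k,\qquad X_{ij}=\sqrt{N_F}\,u_{ij}.
\]
Then $\sum_kt_{ik}t_{kl}=c\delta_{il}$, and the defining relations give
\begin{equation}\label{eqn:relations}
X_{ij}^*=\frac{f_j}{f_i}X_{\bar i\bar j},\qquad \sum_{i,k=1}^Nt_{ik}X_{ij}X_{kl}=N_F\,t_{jl}.
\end{equation}

For $\pi\in NC_2(2l)$ let $\delta_\pi(i)$ be the product of $t_{i(r)i(s)}$ over the pairs $r<s$ of $\pi$. By \cite{Ba0}, the vectors $\xi_\pi=\sum_i\delta_\pi(i)e_{i(1)}\otimes\dots\otimes e_{i(2l)}$ are a basis of the fixed vectors of $U^{\otimes2l}$. Let $w_z$ be the inverse of the matrix $[z^{l-|\pi\vee\sigma|}]_{\pi,\sigma\in NC_2(2l)}$. Its entries are rational functions of $z$. The Weingarten formula \cite[Section 3]{BrKi} says that odd moments vanish and that
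\begin{equation}\label{eqn:weingarten}
h(X_{i(1)j(1)}\cdots X_{i(2l)j(2l)})=\sum_{\pi,\sigma\in NC_2(2l)}w_z(\pi,\sigma)\delta_\pi(i)\delta_\sigma(j)\qquad(z=c/N_F).
\end{equation}

\begin{notat}
A \emph{corner} is a set $I\times J$, where $I,J\subseteq[N]$ are non-empty and stable under $i\mapsto\bar i$. We write
\[
a=\sum_{i\in I}Q_i,\quad b=\sum_{j\in J}Q_j,\quad M=\max(a,b),\quad\lambda=\sqrt{ab},\quad\omega_{ij}=Q_i^{-1/2}+Q_j^{1/2}.
\]
Note that $1\le a\le N_F$ and $Q_i^{\pm1}\le a$ for $i\in I$, and likewise for $b$. The unital C$^\ast$-algebra generated by the $X_{ij}$ with $(i,j)\in I\times J$ is denoted by $C_{I,J}$.
\end{notat}

Let $\mc A=\bigoplus_{n\ge0}K^{\otimes n}$ be the algebra of non-commutative polynomials in variables $x_{ij}$, $(i,j)\in I\times J$. Here $K=\C^I\otimes\C^J$ is the span of the variables. Let $\mc A_+$ be the polynomials without constant term. Give $\mc A$ the involution $x_{ij}^*=(f_j/f_i)x_{\bar i\bar j}$ and the algebra automorphism $\theta(x_{ij})=(Q_iQ_j)^{-1}x_{ij}$. For variable $z$, the right side of \eqref{eqn:weingarten} defines a unital functional $\varphi_z$ on $\mc A$ which vanishes in odd degrees. For real $z$, the functional $\mu=\varphi_z$ satisfies
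\begin{equation}\label{eqn:symmetries}
\mu\circ\theta=\mu,\qquad\mu(PR)=\mu(\theta(R)P),\qquad\mu(P^*)=\overline{\mu(P)}.
\end{equation}
Indeed $t_{ki}=cQ_kt_{ik}$ and $t_{\bar k\bar i}=t_{ik}$, while $f_if_k=c$ whenever $t_{ik}\ne0$. These identities give \eqref{eqn:symmetries} with $w_z$ replaced by any real coefficients that are invariant under simultaneous rotation and reflection of $\pi$ and $\sigma$.

\subsection{Fock spaces and generalized circular elements}

Let $\mc F$ be the full Fock space over $\C^N\otimes\C^N$, with vacuum $\Omega$ and vacuum state $\varphi_\Omega$. Let $\ell_{ij}$ be the left creation operator of $e_i\otimes e_j$, and put
\[
L^+_{ij}=f_{\bar i}\,\ell_{ij},\qquad L^-_{ij}=f_j\,\ell_{\bar i\bar j}^*,\qquad y_{ij}=L_{ij}^++L_{ij}^-.
\]
Then $y_{ij}^*=(f_j/f_i)y_{\bar i\bar j}$ and $\|y_{ij}\|\le\omega_{ij}$. Moreover $\varphi_\Omega(y_{ij}^*y_{ij})=Q_i^{-1}$ and $\varphi_\Omega(y_{ij}y_{ij}^*)=Q_j$. If we keep one index from each set $\{(i,j),(\bar i,\bar j)\}$, we get the free family of generalized circular and semicircular elements that appears in \cite[Section 5]{BrKi}. We have $\varphi_\Omega(P(y))=\varphi_0(P)$ for $P\in\mc A$.

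The unital C$^\ast$-algebra $\Gamma_{I,J}$ generated by the $y_{ij}$ with $(i,j)\in I\times J$ is a \emph{free Araki-Woods C$^\ast$-algebra}. The state $\varphi_\Omega$ is faithful on $\Gamma_{I,J}''$, which is a free Araki-Woods factor when $|I||J|\ge2$ \cite{Sh}.

Extend $L^\pm$ linearly to $K$. The \emph{Wick product} of $x_1,\dots,x_n\in K$ is
\[
W(x_1\cdots x_n)=\sum_{k=0}^nL^+(x_1)\cdots L^+(x_k)L^-(x_{k+1})\cdots L^-(x_n).
\]
Put $g(x_{ij}x_{kl})=t_{ik}t_{jl}$, so that $L^-(x_1)L^+(x_2)=g(x_1x_2)1$. We have the usual rules
\begin{equation}\label{eqn:wick}
W(\xi)^*=W(\xi^*),\qquad W(\xi)W(\eta)=\sum_{q\ge0}W(\xi\frown_q\eta),
\end{equation}
where $\frown_q$ contracts the last $q$ letters of $\xi$ against the first $q$ letters of $\eta$ by nested copies of $g$. In particular $W(\mc A)\subseteq\Gamma_{I,J}$.

\subsection{Jones-Wenzl projections}

Let $\Pi_n$ be the projection of $(\C^N)^{\otimes n}$ onto the common kernel of the maps $1\otimes t^*\otimes1$. The restrictions of $U^{\otimes n}$ to the ranges of the $\Pi_n$ are the irreducible representations of $O_F^+$ \cite{Ba0}. Their quantum dimensions satisfy $d_{-1}=0$, $d_0=1$ and $d_{n+1}=N_Fd_n-d_{n-1}$. The ratios $r_n=N_Fd_{n-1}/d_n$ therefore obey
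\begin{equation}\label{eqn:ratios}
r_1=1,\qquad r_{n+1}=(1-z^2r_n)^{-1}\qquad(z=c/N_F),
\end{equation}
and lie in $[1,2]$. Wenzl's recursion \cite{We} reads
\begin{equation}\label{eqn:wenzl}
1\otimes\Pi_n=\Pi_{n+1}+\frac{r_n}{N_F}(1\otimes\Pi_n)(tt^*\otimes1)(1\otimes\Pi_n).
\end{equation}
Identify $\mc F$ with $\bigoplus_n(\C^N)^{\otimes n}\otimes(\C^N)^{\otimes n}$, and set $\Pi=\bigoplus_{n\ge0}\Pi_n\otimes\Pi_n$ and $\Theta=\bigoplus_{n\ge1}r_n^{1/2}\Pi_n\otimes\Pi_n$. The next lemma restates the Peter-Weyl decomposition (compare \cite{Ve}).

\begin{lem}\label{lem:fock}
The GNS representation of $h$ can be realized on $\Pi\mc F$, with cyclic vector $\Omega$, by $X_{ij}=\Pi(\Theta L_{ij}^++L_{ij}^-\Theta)\Pi$. Hence $\|X_{ij}\|\le\sqrt2\,\omega_{ij}$. The $I\times J$ matrices $y=[y_{ij}]$ and $X=[X_{ij}]$ satisfy $\|y\|\le\sqrt a+\sqrt b$ and $\|X\|\le\sqrt2(\sqrt a+\sqrt b)$.
\end{lem}

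\begin{proof}
For multi-indices $\mathbf i,\mathbf j$ let $u^{(n)}_{\mathbf{ij}}$ be the entries of $\Pi_nU^{\otimes n}$. The real matrix $\Pi_n$ commutes with $\mathrm{diag}(f_{\bar i})^{\otimes n}$. So the Schur orthogonality relations say that
\[
u^{(n)}_{\mathbf{ij}}\mapsto d_n^{-1/2}f_{\bar i_1}\cdots f_{\bar i_n}\,\Pi_ne_{\mathbf i}\otimes\Pi_ne_{\mathbf j}
\]
extends to a unitary from $L^2(O_F^+)$ onto $\Pi\mc F$. By \eqref{eqn:wenzl}, $u_{ij}u^{(n)}_{\mathbf{ij}}$ is $u^{(n+1)}_{i\mathbf i,j\mathbf j}$ plus a term of level $n-1$. Thus the raising part of $X_{ij}$ is $\Theta L^+_{ij}$. The lowering part is the adjoint of the raising part of $X_{ij}^*$. The norm bounds follow from $\|\Theta\|\le\sqrt2$ and the matrix identities $(L^+)^*L^+=a1$ and $L^-(L^-)^*=b1$.
\end{proof}

\section{Large quantum dimension asymptotics of free cumulants}\label{section:cumulants}

We first bound the Weingarten function on a disc that does not depend on $l$.

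\begin{lem}\label{lem:disc}
The functions $w_z(\pi,\sigma)$ have no poles in $|z|\le1/4$, and on this disc
\[
\sum_{\pi,\sigma\in NC_2(2l)}|w_z(\pi,\sigma)|\le32^l.
\]
\end{lem}

\begin{proof}
Take $F=1_N$ and $z=1/N$. Let $t_k^*$ denote $t^*$ acting on the legs $k,k+1$ of $(\C^N)^{\otimes(n+1)}$, and put
\[
B_n=\sum_{k=1}^n(-1)^{k-1}\frac{d_{n-k}}{d_{n-1}}\,t_k^*,\qquad\text{where}\quad\frac{d_{n-k}}{d_{n-1}}=\prod_{m=n-k+1}^{n-1}zr_m.
\]
For $2\le m\le n$ we have $\Pi_{n-1}B_nt_m=0$. Indeed, the terms $k=m-1,m,m+1$ cancel by the recursion for $d_n$, and the others leave a copy of $t$ which $\Pi_{n-1}$ kills. Hence
\[
\Pi_{n-1}B_n=\Pi_{n-1}B_n(1\otimes\Pi_n)=t_1^*(1\otimes\Pi_n),
\]
which is a form of an identity of Frenkel and Khovanov \cite{FrKh}. So \eqref{eqn:wenzl} becomes $1\otimes\Pi_n=\Pi_{n+1}+zr_nB_n^*\Pi_{n-1}B_n$.

Add legs on the left one at a time and apply this identity. The identity operator of $(\C^N)^{\otimes2l}$ becomes a sum over nearest-neighbour paths of length $2l$ in $\{0,1,2,\dots\}$ starting at $0$. A path ending at $n$ contributes $sB^*\Pi_nB$, where each step $m\to m-1$ gives a factor $zr_m$ of $s$ and a factor $1\otimes B_m$ of $B$. The terms with $n>0$ vanish on the fixed vectors, and those with $n=0$ vanish on their orthogonal complement. Therefore the terms with $n=0$ add up to the projection onto the fixed vectors, which is $z^l\sum w_z(\pi,\sigma)\xi_\pi\xi_\sigma^*$.

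When $n=0$, expanding $B$ writes it as a combination of the $\xi_\pi^*$. Comparing coefficients expresses $w_z(\pi,\sigma)$ as a polynomial in $z$ and the $r_m$. This holds for every $z=1/N$, so it is an identity of rational functions, with $r_m$ defined by \eqref{eqn:ratios}. For $|z|\le1/4$, induction gives $|r_m|\le2$. The absolute values of the coefficients of $B_m$ then sum to at most $2$. There are at most $4^l$ paths, and each contributes at most $(2\cdot2^2)^l$.
\end{proof}

Let $\kappa_n:K^{\otimes n}\to\C$ be the free cumulants of $\varphi_z$. They vanish for odd $n$. By M\"obius inversion, $\kappa_{2l}$ is given by the right side of \eqref{eqn:weingarten} with $w_z$ replaced by
\[
k_z(\pi,\sigma)=\sum_{\substack{\tau\in NC(2l)\\ \tau\ge\pi,\sigma}}\mathrm{Mob}(\tau,1_{2l})\prod_{V\in\tau}w_z(\pi|_V,\sigma|_V).
\]
For $\pi,\sigma\in NC_2(2l)$ define
\[
\nu(\pi,\sigma)=l+|\pi\vee\sigma|-2\ \ge\ l-1.
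\]
From now on a superscript $(p)$ denotes the coefficient of $z^p$ in a power series.

\begin{thm}\label{thm:cumulants}
We have $k^{(p)}(\pi,\sigma)=0$ for $p<\nu(\pi,\sigma)$. Moreover, for all $l$ and $p$,
\[
\sum_{\pi,\sigma\in NC_2(2l)}|k^{(p)}(\pi,\sigma)|\le C^p.
\]
\end{thm}

This is a free counterpart of Collins' estimate for cumulants of the unitary Weingarten function \cite{Co}. Earlier estimates in the free case are in \cite{CuSp,BrCo}. Brannan and Collins \cite{BrCo} derive a recursion for $w_z$ from the orthogonality relations, and we apply the same idea to $k_z$.

\begin{proof}
For $l=1$ we have $k_z=1$ and $\nu=0$. Let $l\ge2$, and choose a pair $\{r,r+1\}$ of $\sigma$. In $O_N^+$ the element $\sum_jX_{i(r)j}X_{i(r+1)j}$ is a scalar, so a cumulant of order $2l-1$ having it as $r$-th argument is zero. Expand this cumulant by the formula for products as arguments \cite[Theorem 11.12]{NiSp}. The partitions that occur are $1_{2l}$ and the non-crossing partitions $\{V,V'\}$ with $r\in V$ and $r+1\in V'$.

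Summing $\delta_{\sigma'}(j)$ over $j(r)=j(r+1)$ gives a factor $N$ if $\{r,r+1\}\in\sigma'$. Otherwise it joins the partners of $r$ and $r+1$. Let $\Sigma$ be the set of $\sigma'\in NC_2(2l)$ from which $\sigma$ arises by replacing two pairs $\{r,s\},\{r+1,s'\}$ with $\{r,r+1\},\{s,s'\}$. Linear independence of the functions $\delta_\pi$ gives
\begin{equation}\label{eqn:cutjoin}
k_z(\pi,\sigma)=-z\sum_{\sigma'\in\Sigma}\Big(k_z(\pi,\sigma')+\sum_{\{V,V'\}\ge\pi,\sigma'}k_z(\pi|_V,\sigma'|_V)\,k_z(\pi|_{V'},\sigma'|_{V'})\Big).
\end{equation}
This holds for all $z=1/N$, and hence identically.

The blocks of $\pi\vee\sigma$ are the cycles formed by the pairs of $\pi$ and $\sigma$ together. Passing from $\sigma'$ to $\sigma$ creates at most one new cycle, so $\nu(\pi,\sigma)\le\nu(\pi,\sigma')+1$. In a term of the inner sum, $r$ and $r+1$ lie on different cycles of $\pi\vee\sigma'$, and these two cycles merge. In that case
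\[
\nu(\pi,\sigma)=\nu(\pi|_V,\sigma'|_V)+\nu(\pi|_{V'},\sigma'|_{V'})+1.
\]
The first assertion now follows from \eqref{eqn:cutjoin} by induction on $p$.

Both $|NC(2l)|$ and the M\"obius function are bounded by $16^l$. So Lemma \ref{lem:disc} gives $\sum_{\pi,\sigma}|k_z(\pi,\sigma)|\le C^l$ for $|z|\le1/4$. Cauchy's formula then gives $\sum_{\pi,\sigma}|k^{(p)}(\pi,\sigma)|\le C^l4^p$. The sum vanishes unless $l\le p+1$, which proves the second assertion.
\end{proof}

\section{Transporting the free quasi-free state}\label{section:transport}

In this section $z$ is a self-adjoint formal variable, and all maps are extended coefficientwise to $\C[[z]]$-linear maps on $\mc A[[z]]$. We write $\varphi$ for the Taylor series of $\varphi_z$. A dot denotes $z\frac{d}{dz}$.

\subsection{A norm on pairs of Temperley-Lieb diagrams}

A non-crossing pairing of $m$ input points and $n$ output points defines a map $(\C^I)^{\otimes m}\to(\C^I)^{\otimes n}$. A through string contributes $\delta_{ik}$. A string with both ends on one side contributes $t_{ik}$, where $i$ is the left index. The same applies to $J$.

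By a \emph{diagram} $D=(\pi,\sigma):K^{\otimes m}\to K^{\otimes n}$ we mean the tensor product of such a map for $I$, the \emph{row layer}, and one for $J$, the \emph{column layer}. Diagrams compose by concatenation, up to a sign, a factor $a$ for each closed row loop, and a factor $b$ for each closed column loop. Regarding $\pi$ and $\sigma$ as pairings of $m+n$ points, put $\nu(D)=\nu(\pi,\sigma)$. On the span $\mc V(m,n)$ of the diagrams define
\[
\|T\|_M=\inf\Big\{\sum_D|s_D|\,M^{\nu(D)}\ :\ T=\sum_Ds_DD\Big\}.
\]
Then $\|\id_K\|_M=\|g\|_M=1$. Since $M\ge1$, Theorem \ref{thm:cumulants} gives
\begin{equation}\label{eqn:kappa}
\|\kappa_n^{(p)}\|_M\le(CM)^p,\qquad\kappa_n^{(p)}=0\ \text{ if } n>2p+2,\qquad\kappa_2=g.
\end{equation}

\begin{lem}\label{lem:submult}
Let $T\in\mc V(1,n)$ and $S\in\mc V(m,m')$ with $m\ge1$. If $S$ is applied to $m$ consecutive outputs of $T$, then $\|(\id\otimes S\otimes\id)T\|_M\le\|S\|_M\|T\|_M$.
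\end{lem}

\begin{proof}
Take diagrams $D$ and $D'$ for $T$ and $S$. Let their concatenation be $D''$ together with $L$ closed loops. It suffices to prove that $L+\nu(D'')\le\nu(D)+\nu(D')$.

The strings of the two layers of $D$, joined at their common endpoints, form $|D|:=|\pi\vee\sigma|$ circles. Start with the $|D|+|D'|$ circles of $D$ and $D'$, and glue the $m$ pairs of points one at a time. Each gluing cuts the circles at two points, joins the two row ends, and joins the two column ends. The first gluing merges two different circles. Each later one increases the number of circles by at most one. So $L+|D''|\le|D|+|D'|+m-2$. The total number of endpoints drops by $2m$, and the inequality follows.
\end{proof}

Let $\mc V=\bigoplus_n\mc V(1,n)$, with the sum of the norms. Only odd $n$ occur. An element $T\in\mc V$ is a linear map $K\to\mc A$, or equivalently a family of polynomials $T_{ij}=T(x_{ij})$. The inclusion $K\subset\mc A$ is denoted by $x$. We write $T(Y)$ for the result of substituting a family $Y$ for the variables in $T$. For $T\in\mc V(1,n)$ this is $Y^{\otimes n}T$, and Lemma \ref{lem:submult} gives
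\begin{equation}\label{eqn:substitution}
\|(Y_1\otimes\dots\otimes Y_n)T\|_M\le\|T\|_M\|Y_1\|_M\cdots\|Y_n\|_M\qquad(Y_1,\dots,Y_n\in\mc V).
\end{equation}

\begin{defn}
A series $T\in\mc V[[z]]$ is \emph{admissible} if, for all $p$, the coefficient $T^{(p)}$ has degree at most $2p+1$ and $\|T^{(p)}\|_M\le(CM)^p$, with $C$ universal.
\end{defn}

Three recursions below are controlled by the following lemma.

\begin{lem}\label{lem:majorant}
Let $e(u)=1+\sum_{p\ge1}e_pu^p$ have non-negative coefficients. If $e$ is bounded coefficientwise by $1+\sum_{p\ge1}(Ru)^pe(u)^{2p+1}$ for some $R>0$, then $e_p\le(12R)^p$.
\end{lem}

\begin{proof}
Let $s_n$ be the partial sum of $e$ up to order $n$ at $u=1/(12R)$. If $s_{n-1}\le2$, then $s_n\le1+2\sum_{p\ge1}3^{-p}=2$. So $s_n\le 2$ for all $n$.
\end{proof}

\subsection{The vector field}

For $v\in\mc V[[z]]$ let $\partial_v$ be the derivation of $\mc A[[z]]$ that extends $v$.

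\begin{prop}\label{prop:field}
There is an admissible series $v$ with $v^{(0)}=0$ which commutes with the involution and satisfies $\dot\varphi=\varphi\circ\partial_v$ on $\mc A$.
\end{prop}

\begin{proof}
\emph{Step 1: normal ordering.} The \emph{gaps} of $S\subseteq[n]$ are the maximal intervals of $[n]\setminus S$. For $x_1,\dots,x_n\in K$ let $x_S$ be the ordered product over $S$, and define
\[
\mc N(x_1\cdots x_n)=\sum_{S\subseteq[n]}x_S\prod_{V\text{ a gap of }S}\varphi(x_V).
\]
This map is the identity plus terms of lower degree, so it is invertible. It commutes with $\theta$ and with the involution. In the terms with $1\notin S$, expand the moment of the first gap according to the block containing $1$. This gives
\begin{equation}\label{eqn:normal}
\mc N(x_1P)=\Big(\id+\sum_{m\ge1}\kappa_m\otimes\id\Big)\big(x_1\,\mc N(P)\big).
\end{equation}
Here and below, a map that acts on the first $m$ letters is zero on shorter words. It follows that
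\begin{equation}\label{eqn:appell}
\mc N^{-1}=\id_K\otimes\mc N^{-1}-\sum_{m\ge1}\kappa_m\otimes\mc N^{-1}\quad\text{on }\mc A_+.
\end{equation}
This is the recursion for the free Appell polynomials of \cite{An}.

\emph{Step 2: the Gram operator.} Define a non-degenerate bilinear form on $\mc A$ by
\[
\langle x_m\cdots x_1,\,x_1'\cdots x_n'\rangle=\delta_{mn}\prod_rg(x_rx_r').
\]
For $m,n\ge1$ define $\gamma_{mn}:K^{\otimes n}\to K^{\otimes m}[[z]]$ by $\langle\xi,\gamma_{mn}\eta\rangle=\kappa_{m+n}(\xi\eta)$. Up to signs, $\gamma_{mn}$ is obtained by turning $m$ inputs of each diagram of $\kappa_{m+n}$ into outputs. This does not change $\nu$. So by \eqref{eqn:kappa}, we have $\gamma_{11}=\id_K$ and $\|\gamma_{mn}^{(p)}\|_M\le(CM)^p$, and $\gamma_{mn}^{(p)}=0$ if $m+n>2p+2$.

Define $G$ by $G1=1$ and $G=\sum_{m,n\ge1}\gamma_{mn}\otimes G$ on $\mc A_+$. We claim that
\begin{equation}\label{eqn:gram}
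\varphi(PR)=\langle\mc NP,\,G\mc NR\rangle.
\end{equation}
For words $P$ and $R$, expand the left side in cumulants. The blocks that meet both words occupy a subset of $P$ and a subset of $R$. The other blocks form arbitrary non-crossing partitions of the gaps of these two subsets, and summing over them produces $\mc NP$ and $\mc NR$. The blocks that meet both words are nested, and each consists of an interval of the first subset and an interval of the second. Summing over them produces $G$. This proves \eqref{eqn:gram}.

\emph{Step 3: inverting $G$.} The map $G$ is the identity modulo $z$, so it is invertible. Both $G$ and $G^{-1}$ preserve $\mc A_+[[z]]$. On this space put $E=G^{-1}(\id_K\otimes G)$. Let $E_r=\id_K^{\otimes(r-1)}\otimes E$, which acts on the span of the words of length at least $r$. Iterating $G^{-1}=E(\id_K\otimes G^{-1})$ gives
\begin{equation}\label{eqn:factor}
G^{-1}=E_1\cdots E_m(\id_K^{\otimes m}\otimes G^{-1})\quad\text{on words of length at least }m.
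\end{equation}
Apply this to the recursion defining $G$, and separate the term $m=n=1$. We get
\begin{equation}\label{eqn:E}
E=\id-\sum_{(m,n)\ne(1,1)}E_1\cdots E_m(\gamma_{mn}\otimes\id).
\end{equation}
Every $\gamma_{mn}$ in this sum vanishes at $z=0$. By induction, $E^{(p)}$ raises degrees by at most $2p$, and $E_r^{(p)}T\in\mc V$ whenever $T\in\mc V(1,n)$ and $r\le n$.

Let $e_p$ be the least constant with $\|E_r^{(p)}T\|_M\le e_p\|T\|_M$ for all such $r,n,T$. At order $p$, at most $(2p+1)^2$ of the maps $\gamma_{mn}$ contribute to \eqref{eqn:E}, and they all have $m\le2p+1$. So Lemmas \ref{lem:submult} and \ref{lem:majorant} give $e_p\le(CM)^p$.

\emph{Step 4: definition of $v$.} Put
\[
v=\mc N^{-1}G^{-1}\sum_{m\ge1}\frac{\dot\gamma_{m1}}{m+1}.
\]
The sum on the right is admissible and has no constant term. On $K^{\otimes n}$ we have $G^{-1}=E_1\cdots E_n$ by \eqref{eqn:factor}. By \eqref{eqn:appell}, $\mc N^{-1}$ is there a signed sum of at most $2^n$ products, each of at most $n$ maps $\id\otimes\kappa_m\otimes\id$. The coefficient of $u^q$ in $(1-u)^{-n}$ is at most $2^{n+q}$. Hence the coefficient of $z^q$ in either operator maps $\mc V(1,n)$ to $\mc V$ with norm at most $4^n(CM)^q$. It raises degrees by at most $2q$. Both operators therefore preserve the admissible series without constant term, and $v$ is admissible.

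\emph{Step 5: verification.} Let $\psi$ be the functional on $\mc A_+$ that equals $\dot\kappa_n/n$ on $K^{\otimes n}$. It satisfies \eqref{eqn:symmetries}, because $k_z$ is invariant under rotation and reflection. By \eqref{eqn:gram},
\begin{equation}\label{eqn:v}
\varphi(P\,v(x_1))=\psi(\mc N(P)\,x_1)\qquad(P\in\mc A,\ x_1\in K),
\end{equation}
and this identity determines $v$. Together with \eqref{eqn:symmetries} it gives $\varphi(v(x_1)P)=\psi(x_1\mc N(P))$. Taking complex conjugates shows that $v(x_1)^*=v(x_1^*)$.

Now differentiate the moment-cumulant formula, and let $S$ be the differentiated block. Write $x_{<S}$ and $x_{>S}$ for the products of the letters before $\min S$ and after $\max S$. Call the gaps between $\min S$ and $\max S$ inner. Then
\[
\dot\varphi(x_1\cdots x_n)=\sum_{S\ne\emptyset}\dot\kappa_{|S|}(x_S)\,\varphi(x_{<S}x_{>S})\prod_{V\text{ inner}}\varphi(x_V).
\]
On the other hand, fix $r$, and put $P=x_1\cdots x_{r-1}$ and $R=x_{r+1}\cdots x_n$. By \eqref{eqn:symmetries} and \eqref{eqn:v},
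\[
\varphi(Pv(x_r)R)=\psi\big(\mc N(\theta(R)P)\,x_r\big)=\sum_{S\ni r}\frac{\dot\kappa_{|S|}(x_S)}{|S|}\,\varphi(x_{<S}x_{>S})\prod_{V\text{ inner}}\varphi(x_V).
\]
In the last step we used \eqref{eqn:symmetries} to move the letters of $R$ back to the right, both inside $\psi$ and inside the moment $\varphi(\theta(x_{>S})x_{<S})$. Summing over $r$ counts each $S$ exactly $|S|$ times. Hence $\dot\varphi=\varphi\circ\partial_v$.
\end{proof}

\subsection{The flow}

\begin{prop}\label{prop:flow}
There is a $\ast$-automorphism $\alpha$ of $\mc A[[z]]$, equal to the identity modulo $z$, such that $\varphi_0\circ\alpha=\varphi$ and the series $Y=\alpha|_K$ and $Z=\alpha^{-1}|_K$ are admissible.
\end{prop}

\begin{proof}
The equations $Y^{(0)}=x$ and $\dot Y=v(Y)$ amount to the recursion
\[
pY^{(p)}=\sum_{q=1}^p\big(v^{(q)}(Y)\big)^{(p-q)}.
\]
By induction, $Y^{(p)}$ belongs to $\mc V$, commutes with the involution, and has degree at most $2p+1$. By \eqref{eqn:substitution} and Lemma \ref{lem:majorant}, $Y$ is admissible.

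Put $\alpha(P)=P(Y)$. This is the identity modulo $z$, so it is invertible. The identity $\alpha^{-1}(Y)=x$ reads $Z=x-\sum_{p\ge1}z^pY^{(p)}(Z)$. The same argument now shows that $Z$ is admissible.

By the Leibniz rule, $\mu=\varphi_0\circ\alpha$ satisfies $\dot\mu=\mu\circ\partial_v$ on $\mc A$, and $\mu^{(0)}=\varphi_0$. Since $v^{(0)}=0$, these conditions determine every $\mu^{(p)}$. Proposition \ref{prop:field} gives $\mu=\varphi$.
\end{proof}

\section{Exact freeness in corners of $O_F^+$}\label{section:freeness}

To sum these series in $\Gamma_{I,J}$ we need a Haagerup-type inequality. As in \cite{Bo}, we estimate the terms of a Wick product separately. For diagrams, the modular weights cause no loss.

\begin{lem}\label{lem:haagerup}
If $D:K\to K^{\otimes n}$ is a diagram, then $\|W(Dx_{ij})\|\le(n+1)\lambda^{(n-1)/2}\omega_{ij}$.
\end{lem}

\begin{proof}
Consider the term of $W(Dx_{ij})$ with $k$ creation operators. Words of a given length in the creation operators are isometries with orthogonal ranges. So the norm of this term is that of its matrix of coefficients, with rows indexed by the first $k$ outputs and columns by the others. This matrix is a tensor product with one factor for each string of $D$.

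Each layer has $(n-1)/2$ strings that join two outputs. Call such a string \emph{split} if exactly one of its ends lies in $[k]$. A row string that is not split gives the vector $\pm(t_{i'i''})_{i',i''\in I}$, of norm $\sqrt a$. A split row string gives the matrix $[f_{\bar i'}t_{i'i''}]$, of norm $1$. In the same way a column string gives $\sqrt b$ if it is not split, and the matrix $[t_{j'j''}f_{j''}]$, of norm $1$, if it is. The row through string gives $Q_i^{-1/2}$ if it ends in $[k]$, and $1$ otherwise. The column through string gives $1$ if it ends in $[k]$, and $Q_j^{1/2}$ otherwise.

If the two through strings end on the same side of the cut, their joint factor is at most $\omega_{ij}$. If not, it is $1$ or $Q_i^{-1/2}Q_j^{1/2}$. In that case parity forces one of the layers to have a split string, which saves a factor $\sqrt a$ or $\sqrt b$. Since $Q_i^{\pm1}\le a$ and $Q_j^{\pm1}\le b$, each of the four possible quotients is at most $\omega_{ij}$. So each of the $n+1$ terms has norm at most $\lambda^{(n-1)/2}\omega_{ij}$.
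\end{proof}

We can now prove the first main theorem.

\begin{thm}\label{thm:iso}
There are universal constants $\varepsilon_0,C>0$ with the following property. For every $F$ and every corner $I\times J$ with $\max(a,b)\le\varepsilon_0N_F$, there is a $\ast$-isomorphism $\Phi:C_{I,J}\to\Gamma_{I,J}$ such that $\varphi_\Omega\circ\Phi=h$ and
\[
\big\|\Phi(\sqrt{N_F}\,u_{ij})-y_{ij}\big\|\le C\,\frac{\sqrt{ab}}{N_F}\,\omega_{ij}\qquad((i,j)\in I\times J).
\]
It extends to a state-preserving isomorphism from $C_{I,J}''\subseteq L^\infty(O_F^+)$ onto $\Gamma_{I,J}''$.
\end{thm}

\begin{proof}
By \eqref{eqn:wick} and \eqref{eqn:normal}, we have $P(y)=W(\mc N^{(0)}P)$ for $P\in\mc A$. On $K^{\otimes n}$, the map $\mc N^{(0)}$ is a sum of at most $2^n$ products of contractions by $g$.

Let $T\in\mc V$ have degree at most $n$. Lemma \ref{lem:submult} gives $\mc N^{(0)}T=s_Tx+T'$, where $T'$ has only components of degree at least $3$ and $|s_T|+\|T'\|_M\le2^n\|T\|_M$. A diagram $D$ with one input and $m\ge3$ outputs has $\nu(D)\ge(m-1)/2$, so $\lambda^{(m-1)/2}\le(\lambda/M)M^{\nu(D)}$. Lemma \ref{lem:haagerup} therefore gives
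\begin{equation}\label{eqn:evaluation}
\|T_{ij}(y)\|\le4^n\|T\|_M\,\omega_{ij},\qquad\|T_{ij}(y)-s_Ty_{ij}\|\le4^n\frac\lambda M\|T\|_M\,\omega_{ij}.
\end{equation}

Let $Y$ and $Z$ be as in Proposition \ref{prop:flow}. If $\varepsilon_0$ is small enough, then by \eqref{eqn:evaluation} the series
\[
\widehat Y_{ij}(z)=\sum_pz^pY_{ij}^{(p)}(y)
\]
converges in $\Gamma_{I,J}$ for $|z|<2\varepsilon_0/M\le 1/4$. For $P\in\mc A$, the functions $\varphi_\Omega(P(\widehat Y(z)))$ and $\varphi_z(P)$ are holomorphic on this disc and have the same Taylor series. So they coincide.

Now fix $z=c/N_F$. Since $z$ is real, $\widehat Y=\widehat Y(z)$ satisfies the first relation in \eqref{eqn:relations}. It therefore has the same $\ast$-distribution as $(X_{ij})_{I\times J}$. Both states are faithful, so $X_{ij}\mapsto\widehat Y_{ij}$ extends to a state-preserving embedding $\Phi$ of the C$^\ast$-algebras, and also of the von Neumann algebras.

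For surjectivity we use the formal identity $\sum_pz^pZ^{(p)}(Y)=x$. By \eqref{eqn:substitution}, the coefficient of $z^q$ in $Z^{(p)}(Y)$ has degree at most $2(p+q)+1$ and norm at most $(CM)^{p+q}$. After decreasing $\varepsilon_0$, \eqref{eqn:evaluation} shows that the double series
\[
\sum_{p,q}z^{p+q}\big(Z^{(p)}(Y)\big)^{(q)}_{ij}(y)
\]
converges absolutely. Grouping its terms by $p+q$ gives $y_{ij}$. Summing over $q$ first gives $\sum_pz^pZ_{ij}^{(p)}(\widehat Y)$, which lies in the range of $\Phi$.

It remains to prove the estimate. By \eqref{eqn:evaluation}, we have $\widehat Y_{ij}=sy_{ij}+R_{ij}$, where
\[
|s-1|\le CM/N_F,\qquad\|R_{ij}\|\le C\lambda\,\omega_{ij}/N_F.
\]
Here $R_{ij}\Omega$ and $R_{ij}^*\Omega$ are orthogonal to the one-particle space. The number $s$ is real, because all our maps have real matrices, and it is positive if $\varepsilon_0$ is small. The elements $\widehat Y_{ij}$ and $y_{ij}$ have the same second moments, so
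\[
(1-s^2)(Q_i^{-1}+Q_j)=\varphi_\Omega(R_{ij}^*R_{ij}+R_{ij}R_{ij}^*).
\]
Since $Q_i^{-1}+Q_j\ge\omega_{ij}^2/2$, we get $0\le1-s\le C\lambda^2/N_F^2$. The estimate follows.
\end{proof}

\begin{rem}\label{rem:range}
For $O_N^+$, the theorem says that an $a\times b$ corner with $a,b\le\varepsilon_0N$ generates the C$^\ast$-algebra of $ab$ free semicircular elements, and the von Neumann algebra $L(\F_{ab})$. By Shlyakhtenko's recent preprint \cite{Sh26}, which builds on \cite{OA}, the isomorphism classes of these algebras do not depend on $ab\ge2$. We do not use this.

The theorem is false with $\varepsilon_0=1$, since $L^\infty(O_N^+)$ is not a free group factor for $N\ge3$ \cite{BrVe}. Our proof gives only a small $\varepsilon_0$. We do not know whether the isomorphism persists throughout the range $a+b<N_F$.
\end{rem}

\subsection{The free unitary case}

Let $F$ be as above, and let $v_{ij}$ be the generators of $C_r(U_F^+)$. By \cite{Ba}, they have the same $\ast$-distribution as the elements $\zeta u_{ij}$ of the reduced free product $C(\T)*C_r(O_F^+)$, where $\zeta$ is the Haar unitary generating $C(\T)$. The elements $\zeta y_{ij}$, for all $(i,j)\in I\times J$, form a free family of generalized circular elements with variances $Q_i^{-1}$ and $Q_j$. This is because $\zeta\ell_{ij}$ and $\ell_{ij}\zeta^*$ are isometries with mutually orthogonal ranges whose adjoints kill the vacuum of the free product.

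\begin{cor}
If $\max(a,b)\le\varepsilon_0N_F$, there is a state-preserving $\ast$-isomorphism between the unital C$^\ast$-algebras generated by $(v_{ij})_{I\times J}$ and by $(\zeta y_{ij})_{I\times J}$. It sends $\sqrt{N_F}v_{ij}$ to within $C\sqrt{ab}\,\omega_{ij}/N_F$ of $\zeta y_{ij}$.
\end{cor}

\begin{proof}
Restrict $\id*\Phi$. We have $(\zeta X_{ij})^*(\zeta X_{kl})=X_{ij}^*X_{kl}$, and the span of the $X_{ij}$ is self-adjoint. So the $\ast$-algebra generated by the $\zeta X_{ij}$ contains $\zeta P(X)$ for every odd $P\in\mc A$. The same holds for $y$. Since the series $Y$ and $Z$ are odd, $\id*\Phi$ maps one C$^\ast$-algebra onto the other.
\end{proof}

\section{The distance to a free family}\label{section:distance}

We now allow arbitrary corners.

\begin{defn}
A \emph{coupling} for the corner $I\times J$ consists of a unital C$^\ast$-algebra $B$, a faithful state $\phi$ on $B$, and families $(X'_{ij})$ and $(y'_{ij})$ in $B$ with the $\ast$-distributions of $(X_{ij})_{I\times J}$ and $(y_{ij})_{I\times J}$, such that
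\begin{equation}\label{eqn:kms}
\phi(mT_{ij})=(Q_iQ_j)^{-1}\phi(T_{ij}m)\qquad(m\in B,\ T\in\{X',y'\}).
\end{equation}
We let $\dist(I,J)$ be the infimum of $\max_{i,j}\|X'_{ij}-y'_{ij}\|/\omega_{ij}$ over all couplings.
\end{defn}

Condition \eqref{eqn:kms} asks that the coupling respect the modular structure \eqref{eqn:symmetries} of its marginals. For $O_N^+$ it says that the coupling is tracial, so $2\,\dist(I,J)$ is the operator norm version of the Wasserstein distance of Biane and Voiculescu \cite{BiVo}. Diagrams commute with $\theta$. Hence the families $\widehat Y$ and $y$ in the proof of Theorem \ref{thm:iso} form a coupling.

\subsection{Full columns}

When $I=[N]$, the Haar state on the corner is determined by invariance and by the relations \eqref{eqn:relations} (compare \cite{BaSkSo}). So it is enough to solve these relations with diagrams.

\begin{prop}\label{prop:columns}
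Let $I=[N]$ and $b\le N_F/200^2$. Then there is a state-preserving embedding $\Phi:C_{I,J}\to\Gamma_{I,J}$ such that $\Phi(X)$ and $y$ form a coupling and
\[
\|\Phi(X_{ij})-y_{ij}\|\le16\sqrt{b/N_F}\;\omega_{ij}.
\]
\end{prop}

\begin{proof}
Here $a=N_F$. Put $\rho=\lambda/a=\sqrt{b/N_F}\le1/200$. We use two real Banach spaces.
\begin{itemize}
\item The space $\mc E_1$ is spanned by the diagrams $K\to K^{\otimes n}$. Such a diagram has weight $(4\lambda)^{(n-1)/2}$.
\item The space $\mc E_0$ is spanned by the maps $\Lambda:\C^J\otimes\C^J\to K^{\otimes n}$ given by a row layer with no inputs and a column layer with two inputs. We call these diagrams as well, give them weight $(4\lambda)^{n/2}$, and write $\Lambda_{jl}=\Lambda(e_j\otimes e_l)$.
\end{itemize}
For fixed $n$ the norm is the infimum of the weighted $\ell^1$-norms of the coefficients. We then take the complete $\ell^1$-sum over $n$. The part of $\mc E_0$ of degree zero is spanned by $t=(t_{jl})_{j,l\in J}$.

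The formulas $T^\sharp_{ij}=(f_j/f_i)T_{\bar i\bar j}^*$ and $\Lambda^\sharp_{jl}=cf_jf_l\Lambda_{\bar l\bar j}^*$ send each diagram to its mirror image, up to sign. They define isometric involutions of $\mc E_1$ and $\mc E_0$, with $x^\sharp=x$ and $t^\sharp=t$. For $S,T\in\mc E_1$ put
\[
[S,T]_{jl}=\sum_{q\ge0}\sum_{i,k}t_{ik}\,S_{ij}\frown_qT_{kl}.
\]
Substituting the definitions gives $[S,T]^\sharp=[T^\sharp,S^\sharp]$.

Let $S$ and $T$ be diagrams. In the $q$-th term they are joined by $q+1$ row strings and $q$ column strings, and every closed loop uses at least two of these. So the loops contribute at most $a^{\lceil q/2\rceil}b^{\lfloor q/2\rfloor}\le a\lambda^{q-1}$. The weight of the resulting diagram is $(4\lambda)^{1-q}$ times the product of the weights of $S$ and $T$. Summing over $q$, we obtain
\begin{equation}\label{eqn:bracket}
\|[S,T]\|\le6a\|S\|\|T\|\qquad(S,T\in\mc E_1).
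\end{equation}
The term $q=0$ alone has norm at most $4\lambda\|S\|\|T\|$. In particular $[x,x]=at+\Delta$ with $\|\Delta\|\le4\lambda$.

For $\Lambda\in\mc E_0$ define $x\Lambda\in\mc E_1$ by $(x\Lambda)_{il}=c\sum_{j,k}t_{jk}\,x_{ij}\otimes\Lambda_{kl}$. Then $\|x\Lambda\|\le\|\Lambda\|$ and $xt=x$. The term $q=1$ of $[x,x\Lambda]$ is exactly $a\Lambda$, so
\[
\|[x,x\Lambda]-a\Lambda\|\le4\lambda\|\Lambda\|.
\]
If $\Lambda$ is a diagram of positive degree, then the row through string of $(x\Lambda)^\sharp$ ends at the last output, which is not the first. So the term $q=1$ of $[x,(x\Lambda)^\sharp]$ has no loop. Thus, if the degree zero part $\Lambda_0$ of $\Lambda$ vanishes,
\[
\|[x,(x\Lambda)^\sharp]\|\le(4\lambda+1)\|\Lambda\|\le5\lambda\|\Lambda\|.
\]

Put $\Psi(\Lambda)=\frac12\big(x\Lambda+(x\Lambda)^\sharp-x\Lambda_0\big)$. This is a linear contraction with $\sharp$-invariant values. For $\Lambda=\Lambda^\sharp$, the last two estimates show that
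\[
R(\Lambda)=[x,\Psi(\Lambda)]+[\Psi(\Lambda),x]-a\Lambda
\]
has norm at most $10\lambda\|\Lambda\|$. With $S=x+\Psi(\Lambda)$, the equation $[S,S]=at$ is equivalent to
\[
\Lambda=-a^{-1}\big(\Delta+R(\Lambda)+[\Psi(\Lambda),\Psi(\Lambda)]\big).
\]
Consider the set of $\Lambda=\Lambda^\sharp$ with $\|\Lambda\|\le8\rho$. On it the right side is $\sharp$-invariant. By \eqref{eqn:bracket}, it has norm at most $4\rho+464\rho^2\le8\rho$ and Lipschitz constant at most $106\rho<1$. So the equation has a solution in this set.

Put $Y_{ij}=W(S_{ij})$. By Lemma \ref{lem:haagerup}, this series converges in $\Gamma_{I,J}$ and $\|Y_{ij}-y_{ij}\|\le16\rho\,\omega_{ij}$. The family $Y$ satisfies the first relation in \eqref{eqn:relations} because $S=S^\sharp$. By \eqref{eqn:wick} and $[S,S]=at$, the two sides of the second relation agree on $\Omega$, degree by degree. They are therefore equal, since $\Omega$ is separating.

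Finally, fix a multi-index $j$ and consider the function $i\mapsto\varphi_\Omega(Y_{i(1)j(1)}\cdots Y_{i(n)j(n)})$. Since $S$ is a sum of diagrams, this function lies in the span of the $\delta_\pi$, $\pi\in NC_2(n)$. In particular it vanishes for odd $n$. Applying \eqref{eqn:relations} to one pair of neighbours at a time shows that its inner product with $\delta_\pi$ is $N_F^{n/2}\delta_\pi(j)$. These two properties determine the function, and the moments of $X$ have both of them. So $Y$ and $X$ have the same $\ast$-distribution, and we set $\Phi(X_{ij})=Y_{ij}$. Condition \eqref{eqn:kms} holds because diagrams commute with $\theta$.
\end{proof}

\subsection{Arbitrary corners}

\begin{thm}\label{thm:distance}
There is a universal constant $C$ such that, for every $F$ and every corner $I\times J$,
\[
\frac1{30}\,\frac{\sqrt{ab}}{N_F}\le\dist(I,J)\le C\,\frac{\sqrt{ab}}{N_F}.
\]
\end{thm}

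\begin{proof}
The substitution $x_{ij}\mapsto|f_j/f_i|\,x_{ji}$ respects the involution, $\theta$ and every $\varphi_z$. Also $\omega_{ij}=|f_j/f_i|\,\omega_{ji}$. Hence $\dist(I,J)=\dist(J,I)$, and we may assume that $a\ge b$.

\emph{Upper bound.} If $a\le\varepsilon_0N_F$, use Theorem \ref{thm:iso}. If $a>\varepsilon_0N_F$ and $b\le N_F/200^2$, restrict the coupling of Proposition \ref{prop:columns} to the rows in $I$, and note that $\sqrt{b/N_F}\le\varepsilon_0^{-1/2}\sqrt{ab}/N_F$. In the remaining case $\sqrt{ab}/N_F\ge200^{-2}$. The minimal tensor product $C_{I,J}\otimes\Gamma_{I,J}$ with the product state is a coupling, and it gives $\dist(I,J)\le1+\sqrt2$ by Lemma \ref{lem:fock}.

\emph{Lower bound.} Take a coupling and drop the primes. Regard $X$, $y$ and $D=X-y$ as $I\times J$ matrices, and suppose that $\|D_{ij}\|\le\eta\,\omega_{ij}$ for all $i,j$. For a matrix $T$ with columns indexed by $J$, put $\|T\|_2^2=\sum_jQ_j\phi((T^*T)_{jj})$.

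By \eqref{eqn:kms}, $\phi(D_{ij}^*D_{ij})=(Q_iQ_j)^{-1}\phi(D_{ij}D_{ij}^*)$. Since $\omega_{ij}^2\le4\max(Q_i^{-1},Q_j)$, it follows that
\[
\phi(D_{ij}^*D_{ij})\le\eta^2\omega_{ij}^2\min\big(1,(Q_iQ_j)^{-1}\big)\le4\eta^2Q_i^{-1}.
\]
So $\|D\|_2\le2\eta\sqrt{ab}$. The entries of $T=D^*y$ satisfy $Q_l\phi(mT_{jl})=Q_j\phi(T_{jl}m)$, which implies $\|T\|_2=\|T^*\|_2$. Write $X^*X-y^*y=X^*D+D^*y$. Lemma \ref{lem:fock} then gives
\begin{equation}\label{eqn:lipschitz}
\|X^*X-y^*y\|_2\le(\|X\|+\|y\|)\|D\|_2\le10\,\eta\,a\sqrt b.
\end{equation}

Put $s=1/N_F\le1/2$. By \eqref{eqn:relations}, $(X^*X)_{jl}=cf_j\sum_{i,k\in I}t_{ik}X_{i\bar j}X_{kl}$. So \eqref{eqn:weingarten} gives $\phi((X^*X)_{jj})=a$ and
\[
\phi\big(((X^*X)^2)_{jj}\big)=\frac1{1-s^2}\begin{pmatrix}a^2&ca\end{pmatrix}\begin{pmatrix}1&-cs\\-cs&1\end{pmatrix}\begin{pmatrix}1\\cb\end{pmatrix}=a\,\frac{a+b-s(ab+1)}{1-s^2}.
\]
The same formulas with $s=0$ hold for $y$. Hence $\|y^*y-a\|_2^2=ab^2$. Using $a+b\le ab+1$, we also get
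\[
\|y^*y-a\|_2^2-\|X^*X-a\|_2^2=ab\,\frac{s(ab+1)-s^2(a+b)}{1-s^2}\ge\frac{s\,ab(ab+1)}{1+s}\ge\frac23\,sa^2b^2.
\]
Divide by the sum of the two norms, which is at most $2b\sqrt a$. This gives $\|X^*X-y^*y\|_2\ge\frac13sa^{3/2}b$. Comparing with \eqref{eqn:lipschitz} yields $\eta\ge s\sqrt{ab}/30$.
\end{proof}

\subsection{Strong asymptotic freeness}

For a word $\mathbf w$ in the variables $x_{ij}$, let $\omega_{\mathbf w}$ be the product of the numbers $\omega_{ij}$ over its letters.

\begin{cor}\label{cor:strong}
Let $I\times J$ be any corner. Let $P=\sum_{\mathbf w}A_{\mathbf w}\otimes\mathbf w$ be a polynomial of degree at most $l$ in its variables, with coefficients in $\mc B(H)$ for any Hilbert space $H$. Then both
\[
\big|\,\|P(X)\|-\|P(y)\|\,\big|\qquad\text{and}\qquad\|(\id\otimes h)P(X)-(\id\otimes\varphi_\Omega)P(y)\|
\]
are at most
\[
\Big(\Big(1+C\frac{\sqrt{ab}}{N_F}\Big)^l-1\Big)\sum_{\mathbf w}\|A_{\mathbf w}\|\,\omega_{\mathbf w}.
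\]
\end{cor}

\begin{proof}
Take a coupling with $\|X'_{ij}-y'_{ij}\|\le\eta\,\omega_{ij}$, where $\eta=C\sqrt{ab}/N_F$. Since all states are faithful, both quantities are at most $\|P(X')-P(y')\|$. For each word, $\|\mathbf w(X')-\mathbf w(y')\|\le((1+\eta)^l-1)\omega_{\mathbf w}$.
\end{proof}

In the two limit theorems of \cite[Section 5]{BrKi}, a given polynomial involves a corner for which $a$, $b$ and the $\omega_{ij}$ stay fixed while $N_F\to\infty$. So both theorems hold for operator norms, with error $O(N_F^{-1})$. This rate cannot be improved, since $\|\sqrt Nu_{11}\|=2\sqrt{N/(N+2)}$ in $C_r(O_N^+)$ for $N\ge3$ \cite{BaCoZJ}.

By Theorem \ref{thm:distance}, no coupling brings the whole matrix close to a free family. If we ask only that the two families act on one Hilbert space and share a vector state, this becomes possible.

\begin{prop}\label{prop:whole}
Let $\xi_0$ be a unit vector in $\ell^2$. There is a faithful representation $y_{ij}\mapsto y'_{ij}$ of $\Gamma_{[N],[N]}$ on $L^2(O_F^+)\otimes\ell^2$ in which $\Omega\otimes\xi_0$ induces $\varphi_\Omega$ and
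\[
\|X_{ij}\otimes1-y'_{ij}\|\le\frac{3\|F\|}{\sqrt{N_F}}\,\omega_{ij}\qquad(1\le i,j\le N).
\]
\end{prop}

\begin{proof}
Use Lemma \ref{lem:fock}, and write $\mc H=\Pi\mc F$ and $K=\C^N\otimes\C^N$. The space $K\otimes\mc H\subset\mc F$ is the orthogonal sum of $\mc H\ominus\C\Omega$ and a subspace $\mc H'$. Apply \eqref{eqn:wenzl} in each layer. It shows that for $\xi\in\mc H$, the component of $\ell_{ij}\xi$ in $\mc H'$ has squared norm at most $2(Q_i+Q_j)\|\xi\|^2/N_F$.

Choose an isometry $V:K\otimes\mc H\otimes\ell^2\to\mc H\otimes\ell^2$ that is the identity on $(\mc H\ominus\C\Omega)\otimes\ell^2$ and maps $\mc H'\otimes\ell^2$ into $\Omega\otimes\xi_0^\perp$. The operators $V_{ij}=V(\ell_{ij}\otimes1)$ on $\mc H\otimes\ell^2$ are isometries whose ranges are orthogonal to each other and to $\Omega\otimes\xi_0$. So $\ell_{ij}\mapsto V_{ij}$ is a representation of the Cuntz-Toeplitz algebra which contains the Fock representation, with vacuum $\Omega\otimes\xi_0$. Moreover
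\[
\|V_{ij}-\Pi\ell_{ij}\Pi\otimes1\|\le2\|F\|N_F^{-1/2}.
\]
Put $y'_{ij}=f_{\bar i}V_{ij}+f_jV_{\bar i\bar j}^*$. By \eqref{eqn:ratios}, $r_n^{1/2}-1\le2N_F^{-2}\le\|F\|N_F^{-1/2}$. The estimate now follows from Lemma \ref{lem:fock}.
\end{proof}

\end{document}
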